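\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Factorial conjecture}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\LS}{\mathbb{S}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}

\title{The factorial conjecture in characteristic two}
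\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The factorial conjecture predicts that a finitely generated module over a regular local ring
has projective dimension at most one if its symmetric algebra is a unique factorization domain.
The conjecture is proved for all regular local rings of characteristic two.
More generally, over any Noetherian local ring of characteristic two and dimension $n$, a module
of finite projective dimension whose first $\lfloor n/2\rfloor$ symmetric powers are reflexive is shown to
have projective dimension at most one. The proof uses the homology of Eilenberg--Mac\,Lane
spaces to detect local cohomology of symmetric powers. In arbitrary characteristic, the conjecture
is proved for symmetric algebras of codimension at most three, and hence over
regular local rings of dimension at most five.
\end{abstract}
\maketitle

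\section{Introduction}
In 1964, Samuel \cite{Sa} showed that unique factorization in the symmetric algebra $\Sym(E)$ of a module
is governed by the reflexivity of the symmetric powers $\Sym^t(E)$. For modules of projective
dimension one, Avramov \cite{Av} translated this into a condition on the ideals of minors of a presentation
matrix. His criterion yields many factorial symmetric algebras, all of them defined by regular
sequences. The following conjecture says that over a regular ring there are no others. It goes back to
the work of Herzog, Simis and Vasconcelos \cite{HSV}; see Vasconcelos's book \cite{Va} for background, and
\cite[Section 9]{As} for a more recent discussion.\footnote{There is an unrelated conjecture of the same name
about moments of polynomials.}

\begin{conj}
Let $E$ be a finitely generated module over a regular local ring $R$. If $\Sym(E)$ is factorial, then $\pd E\leq 1$.
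\end{conj}

Herzog, Simis and Vasconcelos ruled out projective dimension two, and this disposes of
rings of dimension at most four. Call $\mu(E)-\rank E$ the \emph{codimension} of $\Sym(E)$, where $\mu(E)$ is
the minimal number of generators. In codimension at most two, the conjecture is immediate from the
syzygy theorem of Evans and Griffith \cite{EG}. To our knowledge, there was no
characteristic in which it was known in all dimensions.

Our main result, Theorem~\ref{thm:main}, proves the conjecture in characteristic two.
It applies to modules of finite projective dimension over any Noetherian local ring $R$ of that characteristic,
and it needs the reflexivity of $\Sym^t(E)$ only for $t\leq \frac12\dim R$. This bound is sharp.
In odd characteristic $p$ the theorem gives the same conclusion from a stronger hypothesis, in which reflexivity
is replaced by a Serre condition of order $2p-2$.

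In Section~\ref{sec:three} we work in arbitrary characteristic, including mixed characteristic.
Theorem~\ref{thm:three} proves the conjecture in codimension three, with no Cohen--Macaulay assumption on
$\Sym(E)$, and therefore whenever $\dim R\leq 5$. We do not settle the conjecture in codimension four or
more when the characteristic is different from two.

The idea of the main proof is as follows. Suppose that $\pd E=h\geq 2$ and $\depth R=d$.
A free resolution of $E$ gives rise to finite free complexes which approximate the
modules $\Sym^t(E)$. For $h=2$ their lengths grow in steps of two. One of the lengths is then $d-1$ or $d$,
and this prevents reflexivity. That is the known argument for projective dimension two. For $h\geq 3$ the
lengths can skip both values. We show in Sections~\ref{sec:derived} and~\ref{sec:EM} that in characteristic
$p$, \emph{every} degree in which the space $K(\Z,h)$ has homology modulo $p$ produces local cohomology,
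whether or not it is the length of one of the complexes. For $p=2$, Serre's computation of this homology
shows that from degree $h$ on, no two consecutive degrees are skipped. Special features of second symmetric and exterior powers of complexes in
characteristic two have been used for other purposes by Walter \cite[Section 5]{Wa} and by VandeBogert and Walker \cite{VW}.

Throughout, $(R,\m,k)$ is a Noetherian local ring, and $M^*=\Hom_R(M,R)$. We say that a finitely generated
module $M$ \emph{satisfies $(\widetilde S_s)$} if
\[
\depth M_\q\geq \min\{s,\depth R_\q\}\qquad\text{for all }\q\in\Spec R,
\]
where the zero module has infinite depth. Reflexive modules are second syzygies, so they satisfy $(\widetilde S_2)$.
Factoriality will enter only through the following result.

\begin{prop}[Samuel's criterion \cite{Sa}]\label{prop:samuel}
Let $E$ be a finitely generated module over a Noetherian domain $R$. Then $\Sym(E)$ is factorial if and only if $R$ is factorial
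and $\Sym^t(E)$ is reflexive for every $t$.
\end{prop}

\section{Symmetric algebras of codimension three}\label{sec:three}

This section is independent of the later ones. We recall two theorems, first proved for rings containing a field in \cite{Ho75} and \cite{EG}
respectively. They hold in general by the work of Andr\'e \cite{An}; for the deduction of the second, see \cite{Ho83}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(a)] Every Noetherian local ring $(Y,\mathfrak n)$ has a big Cohen--Macaulay module, that is, a module $B\neq \mathfrak nB$ on
which some system of parameters of $Y$ is a regular sequence.
\item[(b)] Over a regular local ring, a finitely generated module which satisfies $(\widetilde S_s)$ and has rank less than $s$ is free.
\end{enumerate}
\end{thm}

\begin{notation}
We write $U=\Spec R\setminus\{\m\}$ for the punctured spectrum.
\end{notation}

The next lemma is standard.

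\begin{lemma}\label{lem:ext}
Let $R$ be regular of dimension $n$, and let $K$ be a finitely generated module which is locally free on $U$.
For $1\leq i\leq n-2$ there is an isomorphism $\Ext^i_R(K,R)\cong H^{i+1}_\m(K^*)$, natural in $K$.
\end{lemma}

\begin{proof}
Apply local cohomology to the triangle
\[
K^*\longrightarrow \RHom(K,R)\longrightarrow \tau^{\geq 1}\RHom(K,R).
\]
The middle term is represented by a finite free complex in cohomological degrees $\geq 0$, so its local cohomology vanishes below
degree $n$. The third term has cohomology of finite length, so its $i$-th local cohomology is $\Ext^i_R(K,R)$ for $i\geq 1$.
The connecting map is the required isomorphism.
\end{proof}

The last step of the following proof is modelled on the treatment of order ideals in \cite{EG}.

\begin{prop}\label{prop:rank3}
Let $R$ be regular, and let $K$ be a finitely generated module of rank $3$ and depth at least $3$ which is locally free on $U$.
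Suppose there is $\sigma\in K^*$ such that $J=\sigma(K)$ is a proper ideal of height $3$ with $\depth R/J\geq 2$.
Then $K$ is free.
\end{prop}

\begin{proof}
Let $n=\dim R$. The hypotheses imply that $n\geq 5$ and that $K$ is reflexive. Since $R$ is factorial, we may fix a trivialization
of $\bigwedge^3K$ on $U$, and so identify $\bigwedge^2K$ with $K^*$ on $U$. For $\tau\in K^*$, contraction with $\tau$
is a map $\bigwedge^2K\to K$. Taking sections over $U$, we get a map $\delta_\tau\colon K^*\to K$ which depends $R$-linearly on $\tau$.
Locally on $U$, it is given by the alternating $3\times 3$ matrix formed from the coordinates of $\tau$. Hence $\delta_\tau^*=-\delta_\tau$
and $\tau\delta_\tau=0$. Put $\delta=\delta_\sigma$.

At each point of $U$, the three coordinates of $\sigma$ either generate the unit ideal or form a regular sequence.
So the Koszul complex
\[
0\longrightarrow R\xrightarrow{\ 1\mapsto\sigma\ } K^*\xrightarrow{\ \delta\ } K\xrightarrow{\ \sigma\ } J\longrightarrow 0
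\]
is exact on $U$. Let $Z=\ker\sigma$. Both $J$ and $K$ have depth at least $3$. Therefore $\depth Z\geq 3$, and
$H^3_\m(Z)\to H^3_\m(K)$ is injective. Since $H^1(U,\mathcal O_U)=0$, taking sections over $U$ gives an exact sequence
\[
0\longrightarrow R\longrightarrow K^*\xrightarrow{\ \delta\ } Z\longrightarrow 0.
\]
As $n\geq 5$, it induces isomorphisms $H^i_\m(K^*)\cong H^i_\m(Z)$ for $i\leq 3$. We conclude that
\begin{equation}\label{eq:inj}
\depth K^*\geq 3\qquad\text{and}\qquad H^3_\m(\delta)\ \text{is injective}.
\end{equation}

If $H^3_\m(K^*)=0$, then $K^*$ satisfies $(\widetilde S_4)$. It is then free by Theorem~\ref{thm:known}(b), and so is $K$.
Assume from now on that $H^3_\m(K^*)\neq 0$. If $\sigma=\sum x_i\tau_i$ with $x_i\in\m$ and $\tau_i\in K^*$, then
$H^3_\m(\delta)=\sum x_iH^3_\m(\delta_{\tau_i})$ kills the nonzero socle of $H^3_\m(K^*)$, contrary to (\ref{eq:inj}). Thus
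\begin{equation}\label{eq:mingen}
\sigma\notin \m K^*.
\end{equation}

Let $B$ be a big Cohen--Macaulay module over $R/J$.

\smallskip
\noindent\textbf{Claim: } $\sigma\otimes b=0$ in $K^*\otimes_RB$ for every $b\in B$.

\begin{proof}[Proof of Claim.]
By Lemma~\ref{lem:ext} and (\ref{eq:inj}), we have $\Ext^1_R(K,R)=0$. The same lemma identifies $\Ext^2_R(\delta,R)$
with $H^3_\m(\delta^*)=-H^3_\m(\delta)$, which is injective. Since $\sigma\delta=0$, it follows that
\begin{equation}\label{eq:zero}
\Ext^2_R(\sigma,R)\colon \Ext^2_R(J,R)\longrightarrow\Ext^2_R(K,R)\quad\text{is zero}.
\end{equation}

Lift $\sigma\colon K\to J$ to a map $F\to G$ of finite free resolutions. Because $J$ has grade $3$, we have $J^*=R$ and
$\Ext^1_R(J,R)=0$. Dualizing gives a commutative diagram with exact rows,
\[
\minCDarrowwidth18pt
\begin{CD}
0 @>>> R @>>> G_0^* @>>> G_1^* @>>> G_2^* @>>> C' @>>> 0\\
@. @VV{\sigma}V @VVV @VVV @VVV @VV{\psi}V @.\\
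0 @>>> K^* @>>> F_0^* @>>> F_1^* @>>> F_2^* @>>> C @>>> 0,
\end{CD}
\]
where $C'$ and $C$ are defined as cokernels. The map $R\to G_0^*$ has entries in $J$, and $JB=0$. Hence
\begin{align*}
\Tor_3^R(C',B)&=\ker(B\to G_0^*\otimes B)=B,\\
\Tor_3^R(C,B)&=\ker(K^*\otimes B\to F_0^*\otimes B),
\end{align*}
and $\Tor_3^R(\psi,B)$ is the map $b\mapsto\sigma\otimes b$.

Let $D^i$ be the image of $G_{i-1}^*\to G_i^*$. There are exact sequences
\begin{equation}\label{eq:D}
0\longrightarrow\Ext^i_R(J,R)\longrightarrow G_i^*/D^i\longrightarrow D^{i+1}\longrightarrow 0.
\end{equation}
By (\ref{eq:zero}) and the case $i=2$ of (\ref{eq:D}), the map $\psi$ factors through $D^3$. So it is enough
to prove that $\Tor_3^R(D^3,B)=0$.

The ideal $\m$ contains a $B$-regular sequence of length $n-3$. Computing with the Koszul resolution of $k$, we get
$\Tor^R_j(k,B)=0$ for $j>3$ \cite[Theorem 1.6.16]{BH}. The same vanishing then holds for every module of finite length.
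It holds in particular for $\Ext^i_R(J,R)$ when $i\geq 3$, since $J$ has projective dimension at most $2$ at the points of $U$.
For $i,j\geq 3$, the sequence (\ref{eq:D}) therefore gives an injection
\[
\Tor_j^R(D^i,B)\cong\Tor_{j+1}^R(G_i^*/D^i,B)\hookrightarrow\Tor_{j+1}^R(D^{i+1},B).
\]
Since $D^i=0$ for large $i$, iterating shows that $\Tor_3^R(D^3,B)=0$.
\end{proof}

Choose $b\in B\setminus\m B$. By (\ref{eq:mingen}), the image of $\sigma\otimes b$ in $(K^*/\m K^*)\otimes_k(B/\m B)$ is nonzero.
This contradicts the Claim.
\end{proof}

Let us fix a presentation of the symmetric algebra. Suppose that $\Sym(E)$ is a domain, and choose an exact sequence
\begin{equation}\label{eq:pres}
0\longrightarrow K\longrightarrow R^g\longrightarrow E\longrightarrow 0,\qquad g=\mu(E).
\end{equation}
Then $\Sym(E)=A/J$, where $A=R[T_1,\dotsc,T_g]$ and $J\subseteq\m A$ is generated by the elements of $K$, viewed as linear forms.
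The ideal $J$ is prime and $J\cap R=0$, so its height can be computed over the fraction field of $R$. Thus
\begin{equation}\label{eq:height}
\operatorname{ht}J=\rank K=\mu(E)-\rank E.
\end{equation}

\begin{thm}\label{thm:three}
Let $R$ be a regular local ring of any characteristic, and let $E$ be a finitely generated module such that $\Sym(E)$ is factorial.
If $\mu(E)-\rank E\leq 3$, or if $\dim R\leq 5$, then $\pd E\leq 1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:samuel}, every $\Sym^t(E)$ is reflexive. We use induction on $n=\dim R$. For $n\leq 3$ the reflexivity of $E$
is enough, so let $n\geq 4$. We must show that the module $K$ in (\ref{eq:pres}) is free. The hypotheses pass to localizations,
so $K$ is locally free on $U$ by induction. Also $\depth K\geq 3$, because $\depth E\geq 2$. Put $c=\rank K$.

Let $R'=A_{\m A}$ and $J'=JR'$. Then $R'$ is a regular local ring of dimension $n$, faithfully flat over $R$, with maximal
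ideal $\m R'$. A regular sequence of length two in $\m$ is regular on each nonzero reflexive module. So it is regular on $\Sym(E)$,
and on the localization $R'/J'$. Together with (\ref{eq:height}), this gives
\[
2\leq\depth R'/J'\leq\dim R'/J'=n-c.
\]
Hence $c\leq 3$ under either hypothesis.

If $c\leq 2$, then $K$ is free by Theorem~\ref{thm:known}(b). Suppose that $c=3$. The $R'$-module $K\otimes_RR'$ has rank $3$ and
depth at least $3$. It is locally free on the punctured spectrum of $R'$, and it maps onto $J'$.
By Proposition~\ref{prop:rank3} it is free. Therefore $K$ is free.
\end{proof}

\section{Derived symmetric powers and local cohomology}\label{sec:derived}

From now on $R$ need not be regular, and $d$ denotes its depth.

\begin{notation}
A \emph{finite free complex} is a bounded complex of finitely generated free modules in homological degrees $\geq 0$.
For a module $V$, we write $V[j]$ for $V$ placed in homological degree $j$. Local cohomology of complexes is indexed
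cohomologically, so that $H^i_\m(V[j])=H^{i+j}_\m(V)$.
\end{notation}

Our means of producing local cohomology is the following observation.

\begin{lemma}\label{lem:detect}
Let $P$ be a finite free complex. If there is a chain map $\phi\colon P\to R[j]$ such that $H_j(\phi\otimes k)\neq 0$,
then $H^{d-j}_\m(P)\neq 0$.
\end{lemma}

\begin{proof}
The module $H^d_\m(R)$ is nonzero and $\m$-power torsion, so it contains a copy of $k$. Since $H^i_\m(R)=0$ for $i<d$,
this inclusion is induced by a morphism $k[-d]\to\RG(R)$ in the derived category. Tensoring this morphism with $\phi$,
and using $P\otimes\RG(R)\simeq\RG(P)$, we get in cohomological degree $d-j$ a commutative square
\[
\begin{CD}
H_j(P\otimes k) @>>> H^{d-j}_\m(P)\\
@VVV @VVV\\
k @>>> H^d_\m(R).
\end{CD}
\]
The left map is nonzero and the bottom map is injective. So the top map is nonzero.
\end{proof}

We also need two familiar facts. The first is the Auslander--Buchsbaum formula for complexes.

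\begin{lemma}\label{lem:basic}
Let $P$ be a finite free complex.
\begin{enumerate}
\item[(a)] If $w$ is the largest integer with $H_w(P\otimes k)\neq 0$, then $d-w$ is the least integer $i$ with $H^i_\m(P)\neq 0$.
\item[(b)] If $H_i(P)$ has finite length for all $i>0$, then
\[
H^i_\m(P)\cong H^i_\m(H_0(P))\ \text{ for } i\geq 0,\qquad H^{-i}_\m(P)\cong H_i(P)\ \text{ for } i>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may take $P$ to be minimal. Then $P_w$ is its last nonzero term, so $H^i_\m(P)=0$ for $i<d-w$.
Now apply Lemma~\ref{lem:detect} to a surjection $P_w\to R$.

For (b), apply local cohomology to the triangle $\tau_{>0}P\to P\to H_0(P)$. The local cohomology of the first term equals its
cohomology and lies in negative degrees. That of the third term lies in nonnegative degrees.
\end{proof}

\begin{definition}[Dold and Puppe \cite{DP}]
Let $F$ be a finite free complex. Apply $\Sym^t$ degreewise to the simplicial module which corresponds to $F$ under
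the Dold--Kan equivalence. The normalized complex of the result is the \emph{derived symmetric power} $\LS^tF$.
\end{definition}

The following properties are standard; see \cite{Do}, \cite{DP} and, for (D4), the d\'ecalage isomorphisms in \cite[I.4.3.2]{Il}.
\begin{enumerate}
\item[(D1)] $\LS^t$ is a functor which commutes with base change and preserves homotopy equivalences, and $H_0(\LS^tF)=\Sym^t(H_0(F))$.
\item[(D2)] If $F$ vanishes above degree $h$, then $\LS^tF$ is a finite free complex which vanishes above degree $th$.
\item[(D3)] $\LS^t(F\oplus G)\simeq\bigoplus_{i=0}^t\LS^iF\otimes\LS^{t-i}G$.
\item[(D4)] For a finitely generated free module $V$, we have $\LS^t(V[0])=(\Sym^tV)[0]$ and $\LS^t(V[1])\simeq(\bigwedge^tV)[t]$.
If $h\geq 2$, then $H_j(\LS^t(V[h]))=0$ for $j<2t$.
\end{enumerate}

The next lemma is a version of Avramov's acyclicity result in \cite{Av}. We include a proof, because we
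have hypotheses on only finitely many symmetric powers.

\begin{lemma}\label{lem:pd1}
Let $E$ be a finitely generated module with $\pd E\leq 1$, and let $F$ be a finite free resolution of $E$. If $\Sym^t(E)$
satisfies $(\widetilde S_1)$ for $1\leq t\leq N$, then $H_i(\LS^tF)=0$ for all $i>0$ and $1\leq t\leq N$.
\end{lemma}

\begin{proof}
By (D1) we may assume that $F$ is minimal. If $E$ is free there is nothing to prove. So let $F$ be $0\to R^c\to R^g\to 0$
with $c,g\geq 1$, and note that $d\geq 1$. By induction on $\dim R$, the modules $H_i(\LS^tF)$ in question have finite length.

By (D1), (D3) and (D4),
\[
H_j(\LS^tF\otimes k)\cong{\textstyle\bigwedge^j}(k^c)\otimes\Sym^{t-j}(k^g).
\]
The last nonzero group is in degree $\min\{t,c\}$. If $\min\{N,c\}\geq d$, then Lemma~\ref{lem:basic}, applied to $\LS^dF$,
gives $H^0_\m(\Sym^d(E))\neq 0$. This contradicts $(\widetilde S_1)$. So $\min\{t,c\}<d$ for all $t\leq N$.
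By Lemma~\ref{lem:basic}(a), $\LS^tF$ has no local cohomology in negative degrees, and Lemma~\ref{lem:basic}(b) finishes the proof.
\end{proof}

When $R$ contains a field, a single generator in the last term of a resolution contributes local cohomology in many degrees at once.

\begin{prop}\label{prop:key}
Let $R$ have prime characteristic $p$. Let $E\neq 0$ be a finitely generated module of finite projective dimension $h$, with
minimal free resolution $F$. If $H_j(\LS^t(\Fp[h]))\neq 0$, where the derived symmetric power is taken over $\Fp$, then
\[
H^{d-j}_\m(\LS^tF)\neq 0.
\]
\end{prop}

\begin{proof}
Since $F_{h+1}=0$, a surjection $F_h\to R$ defines a chain map $\alpha\colon F\to R[h]$. The complex $F\otimes k$ has zero
differential, so $\alpha\otimes k$ has a section as a map of complexes. By (D1), the map $\LS^t(\alpha)\otimes k=\LS^t(\alpha\otimes k)$
also has a section. In particular it is surjective on homology.

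Put $W=\LS^t(\Fp[h])$, so that $\LS^t(R[h])=R\otimes_{\Fp}W$. Since $W$ is a complex of vector spaces with $H_j(W)\neq 0$,
there is a chain map $\lambda\colon W\to\Fp[j]$ which is surjective on $H_j$. The composite
\[
\LS^tF\xrightarrow{\ \LS^t(\alpha)\ }R\otimes_{\Fp}W\xrightarrow{\ 1\otimes\lambda\ }R[j]
\]
is then surjective on $H_j$ after tensoring with $k$. Now apply Lemma~\ref{lem:detect}.
\end{proof}

\section{Gaps in the homology of Eilenberg--Mac\,Lane spaces}\label{sec:EM}

To use Proposition~\ref{prop:key}, we need to know which degrees $j$ occur in it. Two classical results
answer this question.

\begin{lemma}[Dold \cite{Do}, Dold and Thom \cite{DT}]\label{lem:DT}
For $h\geq 1$ and all $j$,
\[
\bigoplus_{t\geq 0}H_j(\LS^t(\Fp[h]))\cong H_j(K(\Z,h);\Fp).
\]
\end{lemma}

\begin{proof}
We recall the identification. Let $X=\Delta^h/\partial\Delta^h$, with base point $*$, and let $V$ be the kernel of the augmentation
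$\Fp X\to\Fp$. The normalized complex of $V$ is $\Fp[h]$. Let $Y$ be the free simplicial commutative monoid on $X$ with
$*$ as identity. In each simplicial degree, $\Fp Y$ is the polynomial ring on the simplices $x\neq *$. So $x-*\mapsto x-1$ defines
an isomorphism $\Sym(V)\cong\Fp Y$ of simplicial algebras. The realization of $Y$ is the infinite symmetric product of the $h$-sphere,
which is a $K(\Z,h)$ by the Dold--Thom theorem.
\end{proof}

\begin{lemma}[Serre \cite{Se}, Cartan \cite{Ca}]\label{lem:SC}
Let $h\geq 2$, and let $\iota\in H^h(K(\Z,h);\Fp)$ be the fundamental class.
\begin{enumerate}
\item[(a)] For $p=2$, the ring $H^*(K(\Z,h);\Fp)$ is a polynomial ring. Its generators include $\iota$ and the classes
$\Sq^i\iota$, of degree $h+i$, for $2\leq i<h$.
\item[(b)] For odd $p$, it is a free graded-commutative algebra. Its generators include the classes $P^i\iota$, of degree $h+i(2p-2)$,
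for $0\leq 2i<h$. If $h\geq 3$ they also include $\beta P^1\iota$, of degree $h+2p-1$.
\end{enumerate}
\end{lemma}

These classes already bound the gaps.

\begin{lemma}\label{lem:gap}
Let $p$ be a prime, and let $d\geq h\geq 2$ be integers. There are integers $j$ and $t$ with
\[
H_j(\LS^t(\Fp[h]))\neq 0,\qquad d-(2p-2)<j\leq d,\qquad 2\leq 2t\leq j.
\]
\end{lemma}

\begin{proof}
Put $s=2p-2$. It is enough to find a nonzero class in $H^j(K(\Z,h);\Fp)$ with $j>0$ and $d-s<j\leq d$.
Indeed, Lemma~\ref{lem:DT} then supplies $t$. We have $t\geq 1$ because $j>0$, and $2t\leq j$ by (D4).

First let $p=2$. The classes $\iota^{a+1}$ and $\iota^a\Sq^i\iota$, for $a\geq 0$ and $2\leq i<h$, are nonzero. Their degrees are all the
integers $j\geq h$ with $j\not\equiv 1\pmod h$. So we take $j=d$ if $d\not\equiv 1\pmod h$, and $j=d-1$ otherwise.

Now let $p$ be odd, so that $s\geq 4$. Put $y=\iota$ if $h$ is even, and $y=\beta P^1\iota$ if $h$ is odd. Then $y$ is a free generator
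of even degree, hence a nonzerodivisor. Let $e$ be its degree, and let $u=\lfloor (h-1)/2\rfloor$. We check that $e\leq(u+1)s$.
If $h$ is even, then $(u+1)s=hs/2\geq h=e$. If $h$ is odd, then $h\geq 3$, and
\[
(u+1)s=s+\tfrac12(h-1)s\geq s+2(h-1)\geq s+h+1=e.
\]
Write $d-h=ae+b$ with $a\geq 0$ and $0\leq b<e$, and put $i=\lfloor b/s\rfloor$. Then $i\leq u$, so $y^aP^i\iota\neq 0$.
The degree of this class is $d-(b-is)$, and $0\leq b-is<s$.
\end{proof}

\section{Reflexive symmetric powers}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $R$ be a Noetherian local ring of prime characteristic $p$ and dimension $n$, and let $E$ be a finitely generated module of finite
projective dimension. If $\Sym^t(E)$ satisfies $(\widetilde S_{2p-2})$ for $1\leq t\leq n/2$, then $\pd E\leq 1$.

In particular, if $p=2$ and $\Sym^t(E)$ is reflexive for $1\leq t\leq n/2$, then $\pd E\leq 1$.
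\end{thm}

\begin{proof}
We use induction on $n$. Suppose that $h=\pd E\geq 2$, and let $F$ be the minimal free resolution of $E$. By the
Auslander--Buchsbaum formula, $n\geq d\geq h$.

Let $\q\neq\m$ be a prime ideal. The hypotheses pass to $E_\q$, so $\pd E_\q\leq 1$ by induction. We apply Lemma~\ref{lem:pd1}
over $R_\q$, with $N=\lfloor n/2\rfloor$. It shows that $H_i(\LS^tF)_\q=0$ for $i>0$ and $1\leq t\leq n/2$. These homology modules
therefore have finite length, and Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:compare}
H^i_\m(\Sym^t(E))\cong H^i_\m(\LS^tF)\qquad\text{for } i\geq 0\text{ and }1\leq t\leq n/2.
\end{equation}

Choose $j$ and $t$ as in Lemma~\ref{lem:gap}. Then $1\leq t\leq n/2$ and
\[
0\leq d-j<\min\{2p-2,\,d\}.
\]
By Proposition~\ref{prop:key} and (\ref{eq:compare}), we have $H^{d-j}_\m(\Sym^t(E))\neq 0$. Thus
$\depth\Sym^t(E)<\min\{2p-2,d\}$, which contradicts $(\widetilde S_{2p-2})$.
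\end{proof}

\begin{cor}\label{cor:factorial}
The factorial conjecture holds for every regular local ring of characteristic two.

More generally, let $R$ be a Cohen--Macaulay local ring of characteristic two, and let $E$ be a finitely generated module
of finite projective dimension such that $\Sym(E)$ is factorial. Then $\pd E\leq 1$, and $\Sym(E)$ is the quotient of a
polynomial ring over $R$ by a regular sequence of linear forms. In particular, $\Sym(E)$ is Cohen--Macaulay.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:samuel} and Theorem~\ref{thm:main}, we have $\pd E\leq 1$. So the module $K$ in (\ref{eq:pres}) is free,
say of rank $c$. By (\ref{eq:height}), the defining ideal $J$ has height $c$. It is generated by $c$ linear forms in the
Cohen--Macaulay ring $A$, and these therefore form a regular sequence.
\end{proof}

The bound $n/2$ is sharp in characteristic two. To see this, let $R$ be regular of dimension $n\geq 4$, and let $E$ be the $(n-2)$-nd syzygy of $k$,
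with minimal resolution $F$. Then $\pd E=2$, and $E$ is locally free on the punctured spectrum. If $t\leq\lfloor n/2\rfloor-1$, then
$\LS^tF$ vanishes above degree $n-2$, by (D2). Lemma~\ref{lem:basic} gives $\depth\Sym^t(E)\geq 2$, so $\Sym^t(E)$ is reflexive
for all such $t$.

Finally, the argument does not extend to reflexive symmetric powers in odd characteristic. For odd $p$, the groups
$H_j(K(\Z,4);\Fp)$ vanish for $j=5$ and $j=6$. So Proposition~\ref{prop:key} gives no obstruction to a module of projective dimension four
over a regular local ring of dimension six. By Theorem~\ref{thm:three} and Corollary~\ref{cor:factorial}, any counterexample to the factorial
conjecture must have characteristic different from two, $\dim R\geq 6$, and $\mu(E)\geq\rank E+4$.

\end{document}
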